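\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hu}{\hat{u}}
\newcommand{\tw}{u^{TW}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Finite-Size Effects on Traveling Waves in Neural Fields\\ without Diffusion Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lang and Stannat model a network of neural populations of finite size $N$ by a Markov chain. They obtain a stochastic neural field equation as a strong continuum limit after replacing the chain by diffusions, linearizing the noise, and cutting it off away from the front. We ask whether these steps can be omitted. With the full square-root noise, the diffusion equation turns out to have no solutions in their state space except stationary ones, even for a short time. The chain itself, with correlated jumps, does have a strong continuum limit, a well-posed neural field equation with Poisson noise. At population density $m$ the $p$-th moment of the error is of order $m^{-p}+m^{-1}N^{1-p}$, which is optimal in both $m$ and $N$. Finally, we follow a front of nonzero speed up to times of order $N$ and prove that its displacement converges to a Brownian motion with drift, with explicit coefficients.
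\end{abstract}

\section{Introduction}

The voltage-based neural field equation
\begin{equation}\label{eq:nfe}
\partial_t u=b(u):=-u+w\ast F(u),\qquad x\in\R,\ t\ge0,
\end{equation}
governs the mean potential in a continuum of infinitely large populations of neurons. For a sigmoid gain function $F$ and a nonnegative kernel $w$ it has monotone traveling fronts \cite{EM}. Finite populations fluctuate, and one would like to know which stochastic version of \eqref{eq:nfe} describes them and how the fluctuations move the front.

In \cite{LS}, Lang and Stannat propose a Markov chain for populations of $N$ neurons. Their main result, Theorem 6, is a strong continuum limit at fixed $N$ for networks of diffusions with correlated noise and Lipschitz coefficients. Three steps lead from the chain to such a network. The jumps are replaced by Brownian noise, the resulting square-root coefficient is linearized around the wave, and the noise is cut off outside a neighborhood of the front. The theorem is stated without a rate, on a fixed time interval, and under the hypothesis $\int_x^\infty w\le C_ww(x)$, which forces exponential tails.

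In \cite{RB}, Riedler and Buckwar prove a law of large numbers and a central limit theorem for a related chain on a bounded domain. Chevallier, Duarte, L\"ocherbach and Ost \cite{CDLO} derive neural field equations from Hawkes processes. Chevallier and Ost \cite{CO} connect the fluctuations of these processes to a stochastic neural field equation, in which the argument of the square root is bounded away from zero. In all these limits the number of neurons diverges, and the noise appears only as a correction.

Long times are studied for Hawkes processes by Agathe-Nerine \cite{AN}, for bumps on the circle, and by Lu\c{c}on and Poquet \cite{LP}, for fronts on the line. The latter prove that the front position is asymptotically Brownian when the wave speed is zero and $w$ is the exponential kernel. They leave the case of nonzero speed open. For equations with small Gaussian noise, such phase reductions go back to Katzenberger \cite{Kat} and Funaki \cite{Fun}; see \cite{AM,EFHP} for recent results.

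Here we determine what remains of the continuum limit of \cite{LS} when the approximations are removed.
\begin{itemize}
\item The diffusion equation with the full noise coefficient has no non-stationary solution (Theorem \ref{thm:no}). The obvious extension of \cite[Theorem 6]{LS} is therefore false.
\item The Markov chain has a strong continuum limit with no diffusion approximation, linearization or cut-off. We find the optimal rate in $m$ and $N$, and no decay of $w$ is needed when the wave itself provides the boundary input (Theorem \ref{thm:main}).
\item For every nonzero speed and every exponentially decaying kernel, the front in this model performs a Brownian motion with drift on the time scale $N$ (Theorem \ref{thm:long}).
\end{itemize}
As in \cite{LS}, the correlation between nearby populations is part of the model. The last result is a counterpart of \cite{LP} for moving fronts, but it concerns the chain of \cite{LS} and not Hawkes processes. Comparing jump processes in $L^1$ through a common Poisson measure is a classical device, see \cite{Gra}. The phase used for Theorem \ref{thm:long} is a finite-time version of the isochronal phase of \cite{AM,LP}.

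Section \ref{sec:chain} introduces the chain, and section \ref{sec:diff} treats its diffusion approximation. The continuum limit and the motion of the front are the subject of section \ref{sec:limit}. The three theorems are proved in sections \ref{sec:proofno}--\ref{sec:prooflong}.

\subsection*{Assumptions on the Parameters}

We work under the following hypotheses.
\begin{enumerate}[(i)]
\item $F\in\mathcal C^3$ has limits $0$ and $1$ at $\mp\infty$, $F'>0$, and $F',F'',F'''$ are bounded.
\item $F(x)-x$ has exactly three zeros $0<a_1<a<a_2<1$, and $F'(a_1),F'(a_2)<1<F'(a)$.
\item $w$ is an even, absolutely continuous probability density with $w'\in L^1$.
\item The correlation kernel $q$ is an even probability density of bounded variation with compact support. We put $\epsilon=\max\operatorname{supp}q$. The standard example is $q=\frac1{2\epsilon}\one_{(-\epsilon,\epsilon)}$.
\end{enumerate}
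We fix an increasing wave profile $\hu$ with limits $a_1,a_2$ and speed $c$, so that $c\hu'=\hu-w\ast F(\hu)$ (see \cite{EM} for existence). As in \cite{LS} we take $c\geq0$. If $c>0$, differentiating this equation shows $\hu'\in W^{3,1}\cap W^{3,\infty}$.

We write $\hu_s=\hu(\cdot-s)$, $\tw_t=\hu_{ct}$ and $\mathcal S=\hu+L^2$. The norm and inner product of $L^2(\R)$ are $\|\cdot\|$ and $\la\cdot,\cdot\ra$. Note that $w\in L^2$, that $b:\mathcal S\to L^2$ is Lipschitz, and that
\[\tilde w(x):=\sup_{|h|\le1}w(x+h)\le\int_{x-1}^{x+1}(w+|w'|)\]
is integrable. Constants $C$ may change from line to line, but never depend on $m$, $L$ or $N$.

\section{A Markov Chain Model for the Activity}\label{sec:chain}

Let $K=[\frac12F(0),\frac12(1+F(1))]$ and $N\ge N_0:=2/\min\{F(0),1-F(1)\}$. Define
\[\zeta(\xi,y)=F'(F^{-1}(\xi))\,\big(y-F^{-1}(\xi)\big),\qquad Z(X)(x)=\zeta\big(X(x),w\ast X(x)\big).\]
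The function $\zeta$ is $\mathcal C^2$ on $K\times[0,1]$. In terms of the activity $X=F(u)$, equation \eqref{eq:nfe} reads $\partial_tX=Z(X)$.

Populations sit at the points $k/m$ of $\Lambda=[-L,L)$, where $m\in\N$ and $L\in\N\cup\{\infty\}$. Put $x^m=\lfloor mx\rfloor/m$ and let $I(x)=[x^m,x^m+\frac1m)$ be the cell of $x$. We regard a state as a function that is constant on the cells in $\Lambda$. Outside $\Lambda$ it equals a prescribed measurable function $g_t$ with values in $K$. With
\[Z^m(X)(x)=\zeta\big(X(x),w\ast X(x^m)\big),\]
population $k$ jumps by $\pm\frac1N$ at rate $N\,Z^m(X)(\frac km)_\pm$. These are the rates and weights of \cite{LS}. The boundary input used there corresponds to
\begin{equation}\label{eq:bdry}
g_t=F(\tw_t(-L))\ \text{ on }(-\infty,-L),\qquad g_t=F(\tw_t(L))\ \text{ on }[L,\infty).
\end{equation}
Upward jumps start below $F(1)$ and downward jumps start above $F(0)$, so the activities stay in $K$. The initial values need not be multiples of $\frac1N$.

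Lang and Stannat observe that overlapping populations should jump simultaneously, and they account for this by correlating Brownian motions. We build it into the chain. Let $\Pi$ be a Poisson random measure on $(0,\infty)\times\R^2$ with intensity $N\,ds\,dy\,d\theta$, and let
\[\chi(\theta,r)=\one_{\{0<\theta\le r\}}-\one_{\{r\le\theta<0\}}.\]
Then
\begin{equation}\label{eq:chi}
\int\chi(\theta,r)\,d\theta=r,\qquad|\chi(\theta,r)-\chi(\theta,r')|\in\{0,1\},\qquad\int|\chi(\theta,r)-\chi(\theta,r')|\,d\theta=|r-r'|.
\end{equation}
The network is the solution of
\begin{equation}\label{eq:chain}
X^m_t(x)=X^m_0(x)+\frac1N\int_{(0,t]\times\R^2}\chi\big(\theta,\,q(x^m-y)Z^m(X^m_{s-})(x)\big)\,\Pi(ds,dy,d\theta),\qquad x\in\Lambda.
\end{equation}
Since $\int q=1$, each population has exactly the rates above. Simultaneous jumps occur only at distances less than $2\epsilon$. For $m\le1/(2\epsilon)$ there are none, and we recover the chain of \cite{LS}.

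\section{Diffusion Approximation}\label{sec:diff}

Let $\mathcal W$ be a cylindrical Wiener process on $L^2$ and let $\mathcal W^Q(x)=\la q_x,\mathcal W\ra$, where $q_x=q(\cdot-x)$. Without linearization and cut-off, the continuum version of the diffusion approximation in \cite[Section 4.1]{LS} is
\begin{equation}\label{eq:sqrt}
du=\big(b(u)+r(u)\big)dt+\sigma(u)\,d\mathcal W^Q,\qquad\sigma(u)=\Big(\frac{|b(u)|}{NF'(u)}\Big)^{\frac12},\qquad r(u)=-\frac\alpha2\frac{F''(u)}{F'(u)}\sigma(u)^2.
\end{equation}
In \cite{LS} $\alpha=1$; we allow any $\alpha\in\R$. A \emph{local solution} is a continuous adapted $\mathcal S$-valued process with deterministic initial value, on any filtered probability space, that satisfies \eqref{eq:sqrt} up to a finite stopping time $\tau>0$. As usual we require $\int_0^\tau(\|r(u)\|+\|\sigma(u)\|^2)\,dt<\infty$ a.s., so that the integrals exist in $L^2$.

At the wave itself there is no apparent obstruction, since $\sigma(\hu)\in L^2$. However, the square root amplifies the weak noise that reaches distant populations through $w$, and the fluctuations spread over the whole line at once.

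\begin{theorem}\label{thm:no}
Let $N>0$. Every local solution of \eqref{eq:sqrt} satisfies $b(u_t)=0$ for all $t\le\tau$, a.s. Thus there is no local solution unless $u_0$ is a stationary solution of \eqref{eq:nfe}. In particular, if $c\neq0$, there is none with $u_0=\hu$.
\end{theorem}

The proof is given in section \ref{sec:proofno}.

\begin{remark}
For Lipschitz coefficients, the tail hypothesis of \cite[Theorem 6]{LS} can be relaxed. It enters the proof there only through the terms $S_3$ and $S_4$. Let $\bar w(x)=\int_x^\infty w$. Monotonicity of $\hu$ and $\bar w$ gives directly
\[S_3+S_4\le\|F'\|_\infty^2\Big(\big(a_2-\hu(L-cT)\big)^2+\big(\hu(-L)-a_1\big)^2\Big)\Big(1+\int_0^\infty\bar w^2\Big).\]
So that theorem holds whenever $\bar w\in L^2(0,\infty)$, for instance if $w$ has a first moment.
\end{remark}

\section{The Continuum Limit}\label{sec:limit}

\subsection{The Stochastic Neural Field Equation}

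In view of Theorem \ref{thm:no}, we keep the jumps in the limit and consider
\begin{equation}\label{eq:field}
X_t(x)=X_0(x)+\frac1N\int_{(0,t]\times\R^2}\chi\big(\theta,\,q(x-y)Z(X_{s-})(x)\big)\,\Pi(ds,dy,d\theta),\qquad x\in\R.
\end{equation}
This is \eqref{eq:chain} with $m=L=\infty$ and $x^\infty=x$. By \eqref{eq:chi}, $X(x)$ has drift $Z(X)(x)$, and its martingale part has bracket $\frac1N\int|Z(X_s)(x)|\,ds$. These are the full nonlinear coefficients found in \cite{LS}. A solution is a jointly measurable, adapted, $K$-valued field that satisfies the equation a.s.\ for each $x$.

\begin{proposition}
For measurable $K$-valued initial data, \eqref{eq:chain} and \eqref{eq:field} have pathwise unique solutions.
\end{proposition}

\begin{proof}
We treat \eqref{eq:field}; the argument for \eqref{eq:chain} is identical. Let $X^{(0)}_t=X_0$. Given $X^{(n)}$, let $X^{(n+1)}(x)$ solve \eqref{eq:field} with $w\ast X^{(n)}_{s-}(x)$ as the second argument of $\zeta$. Only points of $\Pi$ with $|y-x|\le\epsilon$ and $|\theta|\le C$ matter. Hence this scalar equation can be solved jump by jump, measurably in $x$, and its solution stays in $K$. By \eqref{eq:chi},
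\[e_n(t):=\sup_xE\sup_{s\le t}|X_s^{(n+1)}(x)-X_s^{(n)}(x)|\le C\int_0^t\big(e_n(s)+e_{n-1}(s)\big)ds.\]
Therefore $\sum_ne_n(t)<\infty$, and by \eqref{eq:chi} the limit of the $X^{(n)}$ is a solution. The same inequality for two solutions gives uniqueness.
\end{proof}

\subsection{Convergence}

For $p\ge1$ set
\[\varphi(r)=r^p+N^{1-p}r,\qquad\text{so that}\qquad\varphi(\tfrac1m)=\frac1{m^p}+\frac1{mN^{p-1}}.\]

\begin{theorem}\label{thm:main}
Fix $T>0$ and $p\ge1$. Let $X^m$ and $X$ solve \eqref{eq:chain} and \eqref{eq:field}, and put $\delta_t=X^m_t-X_t$. In (a) and (b), $\eta_L$ denotes numbers that do not depend on $m$ or $N$ and tend to $0$ as $L\to\infty$.
\begin{enumerate}[(a)]
\item For arbitrary initial and boundary data and every bounded interval $J$,
\[E\sup_{t\le T}\int_{J\cap\Lambda}|\delta_t|^p\le C\Big(\varphi(\tfrac1m)+\sup_{j\in\mathbb Z}\int_{[j,j+1]\cap\Lambda}\varphi(|\delta_0|)+\eta_L\Big).\]
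\item Fix $X_0\in F(\hu)+L^1$. Assume either that $g_t=F(\tw_t)$, or that $g$ is given by \eqref{eq:bdry} and $\int|x|w(x)\,dx<\infty$. Then
\[E\sup_{t\le T}\int_\Lambda|\delta_t|^p\le C\Big(\varphi(\tfrac1m)+\int_\Lambda\varphi(|\delta_0|)+\eta_L\Big).\]
If $m,L\to\infty$ and $\|\delta_0\|_{L^1(\Lambda)}\to0$, then $E\sup_{t\le T}\|\delta_t\|^k_{L^2(\Lambda)}\to0$ for every $k\geq1$, uniformly in $N$.
\item Let $c>0$ and $X_0=F(\hu)$. There are a bounded interval $J$, $c_0>0$ and $m_0$ with the following property. For $m\ge m_0$, $N\ge N_0$, and any random field $Y$ that is constant on each cell,
\[\sup_{t\le T}E\int_J|Y_t-X_t|^p\ge c_0\,\varphi(\tfrac1m).\]
\end{enumerate}
\end{theorem}

The proof is given in section \ref{sec:proofmain}. Since $F^{-1}$ is bi-Lipschitz on $K$, the same bounds hold for the potentials $F^{-1}(X^m)$ and $F^{-1}(X)$.

\begin{remark}
Take $X_0^m(x)=X_0(x^m)$, with $X_0=F(\hu)$ or with the grid-valued profile $X_0=\lfloor NF(\hu)\rfloor/N$. Then $|\delta_0|\le C/m+1/N$ (without the term $1/N$ in the first case) and $\int|\delta_0|\le1/m$. Hence $\int\varphi(|\delta_0|)\le C\varphi(\frac1m)$, and the initial error does not affect the rate. For $p=2$ and large $L$, the root mean square error is of order $m^{-1}+(mN)^{-1/2}$. By (c), no piecewise constant approximation does better.
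\end{remark}

\subsection{Fluctuations around the Traveling Wave}

Let $c>0$. In the moving frame, the linearization of \eqref{eq:nfe} at the wave is
\[\mathcal Lv=cv'-v+w\ast(F'(\hu)v).\]
It generates a $C_0$-semigroup $P_t$ on $L^2$, and $\mathcal L\hu'=0$. Spectral results for operators of this type can be found in \cite{BC,LS2}. We include a proof of the form that we need, which holds at every positive speed.

\begin{lemma}\label{lem:gap}
There are $\kappa>0$ and a positive $\psi\in H^3$ with $\mathcal L^*\psi=0$, $\la\psi,\hu'\ra=1$ and
\[\|P_tv-\la\psi,v\ra\hu'\|\le Ce^{-\kappa t}\|v\|.\]
If $w(x)\le Ce^{-\lambda_0|x|}$ for some $\lambda_0>0$, then $\hu'(x)\le Ce^{-\lambda|x|}$ for some $\lambda\in(0,\lambda_0)$.
\end{lemma}

\begin{proof}
Choose $\varrho$ with $\max_iF'(a_i)<\varrho<1$, and write $F'(\hu)=f_1+f_2$ with $f_1=\min\{F'(\hu),\varrho\}$. Then $f_2$ has compact support, so $v\mapsto w\ast(f_2v)$ is Hilbert--Schmidt. The rest of $\mathcal L$ generates a semigroup of norm at most $e^{-(1-\varrho)t}$. Hence the essential growth bound of $P_t$ is negative, while its growth bound $\omega$ is nonnegative because $P_t\hu'=\hu'$.

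For $v\ge0$ the Dyson series gives
\[P_tv\ge e^{-t}\sum_n\frac{(t\inf F'(\hu))^n}{n!}(w^{\ast n}\ast v)(\cdot+ct).\]
Since $w\ast w$ is positive near $0$, it follows that $P_t$ is positive and irreducible. We use the Perron--Frobenius theorem for semigroups \cite[C-III, Prop.~3.5 and C-IV, Section 2]{Ar}: if such a semigroup has essential growth bound less than $\omega$, then $e^{-\omega t}P_t$ converges exponentially fast in norm to a projection $\la\psi,\cdot\ra\phi$ with $\psi,\phi>0$ a.e. Applying this to $\hu'$ shows that $\omega=0$ and that we can take $\phi=\hu'$. The equation $\mathcal L^*\psi=0$ reads $c\psi'=F'(\hu)\,w\ast\psi-\psi$, which gives $\psi\in H^3$.

Finally let $k(x)=c^{-1}e^{x/c}\one_{\{x<0\}}$. Then $\hu'=k\ast w\ast(f_1\hu')+k\ast w\ast(f_2\hu')$. For small $\lambda$, the map $v\mapsto k\ast w\ast(f_1v)$ is a contraction both on $L^\infty$ and on $e^{-\lambda|x|}L^\infty$. The second summand lies in the latter space, and therefore so does $\hu'$.
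\end{proof}

At the wave, the jump rate divided by $N$ is $\nu=|Z(F(\hu))|=cF'(\hu)\hu'$. To first order, a point $(y,\theta)$ of $\Pi$ changes the potential by $e/N$, where
\[e=e_{y,\theta}=\chi\big(\theta,-q(\cdot-y)\nu\big)/F'(\hu).\]
Define
\begin{align}
D&=\iint\la\psi,e\ra^2\,dy\,d\theta,\label{eq:D}\\
\mu&=\Big\la\psi,\frac{F''(\hu)\nu}{2F'(\hu)^3}\Big\ra-\frac D2\la\psi',\hu'\ra-\frac12\iint\int_0^\infty\big\la w\ast\psi,F''(\hu)(P_te)^2\big\ra\,dt\,dy\,d\theta.\label{eq:mu}
\end{align}
We have $D>0$, and convergence of the last integral is shown in section \ref{sec:phase}. For the standard kernel $q$,
\[D=\iint\frac{\psi(x)\psi(x')}{F'(\hu(x))F'(\hu(x'))}\min\{\nu(x),\nu(x')\}\Big(1-\frac{|x-x'|}{2\epsilon}\Big)_+dx\,dx'.\]
Simultaneous jumps thus produce the minimum of the two rates, where the Gaussian noise of \cite{LS} has their geometric mean.

\begin{theorem}\label{thm:long}
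Assume $c>0$ and $w(x)\le Ce^{-\lambda_0|x|}$ for some $\lambda_0>0$. Let $L=\infty$ and $m=m_N\in\N\cup\{\infty\}$ with $N/m_N\to0$. Let $X_0^m(x)=F(\hu(x^m))$ and $u_t=F^{-1}(X^m_t)$. There are c\`adl\`ag processes $\vartheta^N$ such that for all $T,\eta>0$, as $N\to\infty$,
\[P\Big(\sup_{t\le NT}\|u_t-\hu(\cdot-\vartheta^N_t)\|>N^{-\frac12+\eta}\Big)\to0,\]
and
\[\big(\vartheta^N_{Nt}-cNt\big)_{t\le T}\xrightarrow{d}\big(\mu t+\sqrt D\,B_t\big)_{t\le T}\]
in the Skorohod topology, where $B$ is a standard Brownian motion.
\end{theorem}

Thus finite size changes the speed by $\mu/N$ and gives the front a variance $D/N$ per unit time. The case $m=\infty$ is the limit equation \eqref{eq:field}. The proof is given in section \ref{sec:prooflong}, and finite networks are covered by Remark \ref{rem:box}.

\section{Proof of Theorem \ref{thm:no}}\label{sec:proofno}

Write $z=b(u)$, $\sigma=\sigma(u)$, $r=r(u)$ and $\rho=F'(u)\sigma$. We will show that $\int|z|\,dx$ is produced at a fixed rate arbitrarily far to the right, which contradicts its integrability. By localization we may assume that $\tau$, $\sup_{t\le\tau}\|z_t\|$ and $\int_0^\tau(\|r\|+\|\sigma\|^2)dt$ are bounded by a constant.

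\subsection{The Drift}

We have $|z|\le C\sigma^2$. Where $|z|\le1$, the value $u=w\ast F(u)-z$ lies in $[-1,2]$, and therefore
\begin{equation}\label{eq:rho}
|r|\le C\sigma^2,\qquad\rho\ge C^{-1}|z|^{1/2}\qquad\text{on }\{|z|\le1\}.
\end{equation}
Also $\int_{\{|z|>1\}}|r|\le\|r\|\,\|z\|$. Hence $z$, $r$ and $\sigma^2$ are integrable with respect to $P\otimes dt\otimes dx$ on $\{t\le\tau\}$.

Apply It\^o's formula to $F(u(y))$ and use the stochastic Fubini theorem. For a.e.\ $x$, the process $z(x)$ is then a continuous semimartingale with
\[dz(x)=\beta(x)\,dt+\la n(x),d\mathcal W\ra,\qquad n(x)=\int w(x-y)\rho(y)q_y\,dy-\sigma(x)q_x.\]
Here $\beta=w\ast\big(F'(u)(z+r)+\frac12\|q\|^2F''(u)\sigma^2\big)-z-r$ is integrable in the same sense.

\subsection{The Noise}

Choose $h,\ell>0$ such that $w\ge w_0>0$ on $[h,h+2\ell]$. The function $q_x$ vanishes a.e.\ on the interval $[x-\epsilon-h-2\ell,x-\epsilon]$. If $x-y\in[h,h+2\ell]$, then $q_y$ gives this interval mass at least $\int_{-\epsilon}^{h-\epsilon}q>0$. Testing $n(x)$ against its indicator, and arguing symmetrically on the right, we get
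\begin{equation}\label{eq:floor}
\|n(x)\|\ge C^{-1}\int_{\{h\le|x-y|\le h+2\ell\}}\rho(y)\,dy.
\end{equation}

By the occupation time formula, $\one_{\{z_s(x)=0\}}\|n_s(x)\|^2=0$ for a.e.\ $(\omega,s,x)$. Fix a typical $(\omega,s)$, and note that $\rho$ and $z$ have the same zeros. By \eqref{eq:floor}, for a.e.\ zero $x$ of $z_s$, the function $z_s$ vanishes a.e.\ on $x\pm[h,h+2\ell]$. A step to the right followed by a step to the left enlarges an interval of zeros by $2\ell$ on each side. Hence either $z_s=0$ a.e., or $z_s\ne0$ a.e.

Suppose that $z_s\neq0$ a.e. Let $A$ be so large that $\{x>A:|z_s(x)|>1\}$ has measure at most $\ell/4$. For $\delta>0$ consider the intervals $J_j=A+j(h+\ell)+[0,\ell]$, $j\ge0$, and call $J_j$ \emph{high} if $|z_s|>\delta$ on more than half of it. For small $\delta$ the interval $J_0$ is high. Since $z_s\in L^2$, only finitely many intervals are high. So there is a high $J_j$ for which $J_{j+1}$ is not high.

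By \eqref{eq:rho}, $\int_{J_j}\rho\ge C^{-1}\sqrt\delta$. By \eqref{eq:floor}, $\|n_s(x)\|^2\ge C^{-1}\delta$ on $J_{j+1}$, and $|z_s|\le\delta$ on at least half of this interval. Consequently
\begin{equation}\label{eq:flux}
\liminf_{\delta\to0}H_s(A,\delta)\ge c_1,\qquad H_s(A,\delta):=\frac1{2\delta}\int_A^\infty\one_{\{|z_s(x)|\le\delta\}}\|n_s(x)\|^2dx,
\end{equation}
with a deterministic constant $c_1>0$ that does not depend on $A$.

\subsection{The It\^o Correction}

Let $f$ be the even $\mathcal C^1$ function with $f(0)=0$ and $f''=\delta^{-1}\one_{[-\delta,\delta]}$. Then $0\le f(z)\le|z|$ and $|f'|\le1$. Apply the It\^o--Tanaka formula to $f(z(x))$ and integrate over $x\in(A,A')$. For a.e.\ $t\le\tau$ we obtain
\[\frac1{2\delta}\int_0^t\!\int_A^{A'}\one_{\{|z|\le\delta\}}\|n\|^2dx\,ds\le\int_A^\infty|z_t|\,dx+\int_0^\tau\!\int_A^\infty|\beta|\,dx\,ds+|M_t|.\]
With $G=f'(z)\one_{(A,A')}$, the martingale $M$ has integrand
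\[\int G(x)n(x)\,dx=q\ast\big(\rho\,(w\ast G)-\sigma G\big).\]
Its norm is at most $C\|\sigma\,(w\ast\one_{(A,\infty)}+\one_{(A,\infty)})\|$. By Doob's inequality and dominated convergence, $E\sup_{t\le\tau}|M_t|\to0$ as $A\to\infty$, uniformly in $\delta$ and $A'$.

Integrate over $t\in[0,\tau]$, take expectations, and let $A'\to\infty$. This gives
\[\lim_{A\to\infty}\ \sup_{\delta>0}\ E\int_0^\tau(\tau-s)H_s(A,\delta)\,ds=0.\]
Now use \eqref{eq:flux} and Fatou's lemma, first as $\delta\to0$ and then as $A\to\infty$. We obtain
\[E\int_0^\tau(\tau-s)\one_{\{\|z_s\|>0\}}\,ds=0.\]
Since $z$ is continuous in $L^2$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

We use Gronwall's lemma in the following form, which is proved by iteration. If $e_t(x)$ and $f(x)$ are bounded and nonnegative, and $e_t\le f+C\int_0^t(e_s+\tilde w\ast e_s)\,ds$ for $t\le T$, then
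\begin{equation}\label{eq:gronwall}
e_T\le\Gamma_T\ast f,\qquad\Gamma_T=\sum_{n\ge0}\frac{(CT)^n}{n!}(\mathrm{Dirac}_0+\tilde w)^{\ast n}.
\end{equation}
The measure $\Gamma_T$ is finite.

\subsection{The Jump Rates}

Let $x\in\Lambda$. By \eqref{eq:chi}, the process $\delta(x)$ moves by jumps of size exactly $\frac1N$. They occur at rate $Nj_t(x)$, where
\[j_t(x)=\int\big|q(x^m-y)Z^m(X^m_t)(x)-q(x-y)Z(X_t)(x)\big|\,dy.\]
Let $U_t(x)$ be $|\delta_0(x)|$ plus $\frac1N$ times the number of these jumps up to time $t$, and put $U=0$ outside $\Lambda$. Then $\sup_{s\le t}|\delta_s|\le U_t$ on $\Lambda$. Since $\zeta$ is Lipschitz and $\|q(\cdot+h)-q\|_1\le C|h|$,
\begin{equation}\label{eq:j}
j_t(x)\le C\Big(U_t(x)+w\ast U_t(x^m)+\beta_t(x)+\frac1mG_t(x)\Big),
\end{equation}
where
\[\beta_t(x)=w\ast\big(\one_{\Lambda^c}|g_t-X_t|\big)(x^m)\le1,\qquad G_t(x)=|Z(X_t)(x)|+m\int_{I(x)}|w'\ast X_t|\le C.\]

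The function $\varphi$ is adapted to the jump size, in that
\[Nj\,\big(\varphi(U+\tfrac1N)-\varphi(U)\big)\le Cj\,(U^{p-1}+N^{1-p})\le C\big(\varphi(U)+\varphi(j)\big).\]
It is convex and satisfies $\varphi(2r)\le2^p\varphi(r)$. Moreover $\varphi(\beta_t)\le2\beta_t$ and $\varphi(G_t/m)\le CG_t\,\varphi(\frac1m)$. So \eqref{eq:j} and Jensen's inequality give
\[\varphi(j_t)\le C\big(\varphi(U_t)+\tilde w\ast\varphi(U_t)+\beta_t+G_t\,\varphi(\tfrac1m)\big).\]

\subsection{Application of Gronwall's Lemma}

The function $E\varphi(U_t(x))$ is bounded on $[0,T]\times\R$, because the jump rates are bounded. The last two displays and \eqref{eq:gronwall} yield
\begin{equation}\label{eq:pointwise}
E\varphi(U_T)\le C\,\Gamma_T\ast\Big[\one_\Lambda\Big(\varphi(|\delta_0|)+\varphi(\tfrac1m)\int_0^TEG_t\,dt+\int_0^TE\beta_t\,dt\Big)\Big].
\end{equation}

For (a), integrate over $J$. We have $G_t\le C$ and $\beta_t\le\tilde w\ast\one_{\Lambda^c}$. The latter function is bounded and tends to $0$ pointwise as $L\to\infty$, so dominated convergence proves the claim.

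For (b), note that $Z(F(\hu))=-cF'(\hu)\hu'$ and $w'\ast F(\hu)=w\ast(F'(\hu)\hu')$ are integrable. Hence $Z(X_0)\in L^1$ and $\|G_t\|_1\le C(1+\|X_t-X_0\|_1)$. Furthermore
\[E\sup_{s\le t}|X_s-X_0|\le\int_0^tE|Z(X_s)|\,ds.\]
The Lipschitz property of $\zeta$ and \eqref{eq:gronwall} therefore give
\begin{equation}\label{eq:V}
E\sup_{t\le T}|X_t-X_0|\le T\,\Gamma_T\ast|Z(X_0)|\in L^1.
\end{equation}
Thus $E\|G_t\|_1\le C$.

It remains to estimate the boundary term. For $t\le T$, the function $E|X_t-F(\tw_t)|$ is dominated by one integrable function that does not depend on $N$. If $g_t=F(\tw_t)$, it follows that
\[E\int_\Lambda\beta_t\le\|\tilde w\|_1\int_{\Lambda^c}E|X_t-F(\tw_t)|\le\eta_L.\]
The choice \eqref{eq:bdry} adds at most
\[C\big(a_2-\hu(L-cT)+\hu(-L)-a_1\big)\Big(1+\int_0^\infty\bar w\Big),\]
which tends to $0$ when $w$ has a first moment. Integrating \eqref{eq:pointwise} over $\Lambda$ proves the estimate in (b).

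For the last assertion of (b), let $\mathcal U_t=\int_\Lambda U_t$, and let $\mathcal V_t$ be the total variation of $X$ in $L^1$ on $[0,t]$. A point of $\Pi$ affects only sites with $|x-y|\le\epsilon+1$. So $\mathcal U+\mathcal V$ is an increasing process with jumps at most $C/N$. By \eqref{eq:j} and the bounds above, its compensator has density at most $C(1+\mathcal U+\mathcal V)$. Localization and Gronwall's lemma then bound every moment of $\mathcal U_T$, uniformly in $m,L,N$. The case $p=1$ of \eqref{eq:pointwise} gives $E\,\mathcal U_T\to0$, so all moments of $\mathcal U_T$ tend to $0$. This suffices, since $\|\delta_t\|^2_{L^2(\Lambda)}\le\mathcal U_T$.

\subsection{The Lower Bound}

We prove (c). Fix $x,x'$, let $h=|x-x'|$, and write $\Delta f=f(x)-f(x')$. Let $V_t=X_t-X_0$ and $t\le1$. Then $\sup_xE|V_t(x)|\le Ct$, and hence $E|\Delta(w\ast V_t)|\le Cth$. By \eqref{eq:chi},
\[E|\Delta V_t|\le C\int_0^t\big(E|\Delta V_s|+h\big)ds,\qquad\text{so}\qquad E|\Delta V_t|\le Cth.\]
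Since $\zeta\in\mathcal C^2$ and $X_0$ is Lipschitz, these bounds imply $E|\Delta Z(X_s)-\Delta Z(X_0)|\le Csh$. Therefore
\[|E\Delta V_t-t\,\Delta Z(X_0)|\le Ct^2h.\]

The function $Z(X_0)=-cX_0'$ is $\mathcal C^1$, integrable and not identically zero. So there is a compact interval $J$ on which neither $X_0'$ nor $Z(X_0)'$ vanishes. For a small fixed $t\in(0,T]$ and $x,x'\in J$ we conclude that $E|\Delta V_t|\ge C^{-1}h$. As $\Delta V_t\in\frac1N\mathbb Z$, we have $|\Delta V_t|^p\ge N^{1-p}|\Delta V_t|$. Thus
\[E|\Delta X_t|^p\ge C^{-1}N^{1-p}h-Ch^p,\qquad|\Delta X_0|^p\ge C^{-1}h^p.\]
If $Y_s$ is constant on a cell $I$, then
\[\int_I|Y_s-X_s|^p\ge2^{-p}m\int_I\int_I|\Delta X_s|^p\,dx\,dx'.\]
Sum over the cells contained in $J$, for $s=t$ and for $s=0$. The supremum in (c) is then at least $C^{-1}N^{1-p}m^{-1}-Cm^{-p}$, and also at least $C^{-1}m^{-p}$. A convex combination of the two bounds gives (c). \qed

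\section{Proof of Theorem \ref{thm:long}}\label{sec:prooflong}

Let $\Phi_t$ be the flow of \eqref{eq:nfe} on $\mathcal S$, and let $d(u)=\min_s\|u-\hu_s\|$. We will use an auxiliary time $R$. Constants may depend on $T$, but they depend on $R$ only if this is indicated.

\subsection{The Phase}\label{sec:phase}

Young's inequality gives
\begin{equation}\label{eq:quad}
\big\|w\ast\big(F(\hu+v)-F(\hu)-F'(\hu)v\big)\big\|\le C\|v\|^2.
\end{equation}
Hence $\Phi_R(\hu+v)(\cdot+cR)=\hu+P_Rv+O_R(\|v\|^2)$ in $L^2$. We also have $\|\hu+s\hu'-\hu_{-s}\|\le Cs^2$. With Lemma \ref{lem:gap} and translation invariance, this yields
\begin{equation}\label{eq:contract}
d(\Phi_Ru)\le Ce^{-\kappa R}d(u)+C_R\,d(u)^2\qquad\text{for }d(u)\le1.
\end{equation}

Write $\psi_s=\psi(\cdot-s)$. By the implicit function theorem, the equation $\la\psi_s,u-\hu_s\ra=0$ defines a function $s=\Theta(u)$ on a tube $\{d(u)<\delta_*\}$. It is $\mathcal C^3$ with bounded derivatives, it commutes with translations, and $\Theta(\hu_s)=s$. With $s=\Theta(u)$ and $v=u-\hu_s$ we have $\|v\|\le Cd(u)$ and
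\begin{equation}\label{eq:DTheta}
D\Theta(u)h=-\frac{\la\psi_s,h\ra}{1-\la\psi_s',v\ra}.
\end{equation}
Differentiating once more gives
\[D^2\Theta(\hu)[h,h]=Q[h]:=\la\psi',\hu'\ra\la\psi,h\ra^2-2\la\psi,h\ra\la\psi',h\ra.\]
From $\mathcal L^*\psi=0$ and \eqref{eq:quad} we get $-\la\psi_s,b(u)\ra=c-c\la\psi'_s,v\ra+O(\|v\|^2)$. Therefore
\begin{equation}\label{eq:speed}
|D\Theta(u)b(u)-c|\le Cd(u)^2.
\end{equation}

On the time scale $N$ the error in \eqref{eq:speed} is of order one. We reduce it by letting the flow act first. Define
\[\Theta_R(u)=\Theta(\Phi_Ru)-cR,\qquad B_R[h]=Q[P_Rh]-\int_0^R\big\la w\ast\psi,F''(\hu)(P_th)^2\big\ra\,dt.\]
The function $\Theta_R$ also commutes with translations, and $\Theta_R(\hu)=0$.

\begin{lemma}\label{lem:phase}
Let $u=\hu+v$ and $v,h\in L^2\cap L^\infty$, with $\|v\|+\|h\|$ small depending on $R$. Then
\begin{enumerate}[(i)]
\item $\|D\Theta_R(u)+\psi\|\le C_R\|v\|$ and $\|D\Theta_R(u)\|_\infty\le C_R$;
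\item $|D\Theta_R(u)b(u)-c|\le Ce^{-2\kappa R}\|v\|^2+C_R\|v\|^3$;
\item $\big|\Theta_R(u+h)-\Theta_R(u)-D\Theta_R(u)h-\frac12B_R[h]\big|\le C_R\big(\int(|v|+|h|)h^2+(\|v\|+\|h\|)\|h\|^2\big)$;
\item $B_R$ is a bounded quadratic form on $L^2$, and $|B_R[h]|\le\omega_R(A)\|h\|^2$ if $h=0$ on $[-A,A]$, where $\omega_R(A)\to0$ as $A\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow is $\mathcal C^2$ on $\hu+(L^2\cap L^\infty)$. For $t\le R$ let $u_t=\Phi_tu$, $h_t=D\Phi_t(u)h$ and $k_t=D^2\Phi_t(u)[h,h]$. Then $h_0=h$, $k_0=0$, and
\[\dot h_t=-h_t+w\ast(F'(u_t)h_t),\qquad\dot k_t=-k_t+w\ast\big(F'(u_t)k_t+F''(u_t)h_t^2\big).\]
A bar denotes the same objects for $v=0$. Convolution with $w$ is bounded on $L^1$ and on $L^2$, from $L^1$ to $L^2$, and from $L^2$ to $L^\infty$. Gronwall's lemma therefore gives, in turn,
\begin{gather*}
\|u_t-\bar u_t-e^{-t}v\|_{L^2\cap L^\infty}\le C_R\|v\|,\qquad\|h_t-e^{-t}h\|_{L^2\cap L^\infty}\le C_R\|h\|,\qquad\|h_t\|_1\le C_R\|h\|_1,\\
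\|h_t-\bar h_t\|\le C_R\|v\|\|h\|,\qquad\|k_t\|\le C_R\|h\|^2,\qquad\|k_t-\bar k_t\|\le C_R\Big(\|v\|\|h\|^2+\int|v|h^2\Big).
\end{gather*}
For the last bound we used $\int|u_t-\bar u_t|h_t^2\le C_R(\|v\|\|h\|^2+\int|v|h^2)$, which follows from the first two.

Now $D\Theta_R(u)h=D\Theta(u_R)h_R$ and $\bar h_t=(P_th)(\cdot-ct)$. So (i) follows from \eqref{eq:DTheta}, $P_R^*\psi=\psi$ and $\psi\in L^\infty$.

Since $D\Theta_R(u)b(u)=D\Theta(u_R)b(u_R)$, (ii) follows from \eqref{eq:speed} and \eqref{eq:contract}.

The second derivative of $\Theta_R$ at $u$ in the direction $h$ is $D^2\Theta(u_R)[h_R,h_R]+D\Theta(u_R)k_R$. By Duhamel's formula for $\bar k_R$, it equals $B_R[h]$ when $v=0$. In general it differs from $B_R[h]$ by at most $C_R(\|v\|\|h\|^2+\int|v|h^2)$. Applying this at the points $u+\alpha h$, $\alpha\in[0,1]$, gives (iii).

For (iv), boundedness is clear. Let $\|h^{(n)}\|\le1$ and $h^{(n)}=0$ on $[-n,n]$. Then $h^{(n)}\to0$ weakly, so $Q[P_Rh^{(n)}]\to0$. By Duhamel's formula, $P_th^{(n)}-e^{-t}h^{(n)}(\cdot+ct)$ is bounded and tends to $0$ pointwise. Thus $P_th^{(n)}\to0$ in $L^2_{\rm loc}$. As $w\ast\psi$ vanishes at infinity, dominated convergence gives $B_R[h^{(n)}]\to0$.
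\end{proof}

Differentiating $\mathcal L\hu'=0$ gives $\mathcal L\hu''=-w\ast(F''(\hu)\hu'^2)$, whence $\la w\ast\psi,F''(\hu)\hu'^2\ra=0$. By Lemma \ref{lem:gap}, the integrand in $B_R[h]$ is therefore $O(e^{-\kappa t}\|h\|^2)$, and
\[Q[P_Rh]=-\la\psi',\hu'\ra\la\psi,h\ra^2+O(e^{-\kappa R}\|h\|^2).\]
Since $\iint\|e\|^2dy\,d\theta\le C\|\nu\|_1$, the integral in \eqref{eq:mu} converges, and
\begin{equation}\label{eq:muR}
\mu_R:=\Big\la\psi,\frac{F''(\hu)\nu}{2F'(\hu)^3}\Big\ra+\frac12\iint B_R[e]\,dy\,d\theta\xrightarrow{R\to\infty}\mu.
\end{equation}

\subsection{Stability}

From now on we write $X=X^m$ and $Z=Z^m(X)$, and we take $N$ so large that $m\geq N$. By Lemma \ref{lem:gap}, $|Z^m(X_0)(x)|\le Ce^{-\lambda|x|}$. Moreover $\int e^{\lambda|x|}\Gamma_t(dx)\le e^{Ct}$. The argument for \eqref{eq:V} then gives
\begin{equation}\label{eq:far}
E\sup_{s\le t}|X_s(x)-X_0(x)|\le Ce^{Ct-\lambda|x|}.
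\end{equation}
Let $\ell=C_1N$, with $C_1$ so large that $E\sup_{t\le NT}\int_{|x|>\ell}|X_t-X_0|\to0$. Define
\[\tau=NT\wedge\inf\Big\{t:\ d(u_t)>N^{-1/4}\ \text{ or }\int_{|x|>\ell}|X_t-X_0|>1\Big\}.\]

Fix $t<\tau$, and put $d=d(u_t)$, $s=\Theta(u_t)$ and $v=u_t-\hu_s$. Then $|s|\le\ell+C$. Indeed, if $s>\ell+A$, then $|F(\hu_s)-X_0|\ge\frac12(a_2-a_1)$ on $[\ell,\ell+A/2]$ for large $A$. But its integral over this interval is at most $1+C\sqrt A\,d$, which bounds $A$. Negative $s$ is treated in the same way.

It follows that $\int_{|x|>\ell}|v|\le C$. The Cauchy--Schwarz inequality on $[-\ell,\ell]$ gives $\|v\|_1\le C(1+\sqrt Nd)$. For $i=1,2$ we also have
\begin{equation}\label{eq:grid}
\|(w\ast X)(\cdot^m)-w\ast X\|_i\le\frac1m\|w'\ast X\|_i\le\frac Cm(1+\|v\|_i).
\end{equation}
With $\nu_s=\nu(\cdot-s)$, the Lipschitz property of $\zeta$ now yields
\begin{equation}\label{eq:Z}
\|Z+\nu_s\|\le C(d+\tfrac1N),\qquad\|Z\|_1\le C(1+\sqrt Nd).
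\end{equation}

Let $h=h_{y,\theta}$ be the jump of $u$ caused by a point $(y,\theta)$, and let $\chi^m(x)=\chi(\theta,q(x^m-y)Z(x))$. Taylor's formula for $F^{-1}$ gives
\begin{equation}\label{eq:h}
Nh=\frac{\chi^m}{F'(u)}-\frac{F''(u)}{2NF'(u)^3}|\chi^m|+O(N^{-2})|\chi^m|.
\end{equation}
Thus $h$ is supported in $\{|x-y|\le\epsilon+1\}$, and $\|h\|+\|h\|_\infty\le C/N$. By \eqref{eq:chi} and \eqref{eq:grid}, we have $\iint|Nh|^2\,dy\,d\theta\le C|Z|$ pointwise, and
\begin{equation}\label{eq:comp}
N\iint h\,dy\,d\theta=b(u)-\frac{F''(u)|Z|}{2NF'(u)^3}+O\Big(\frac1m+\frac1{N^2}\Big)\qquad\text{in }L^2.
\end{equation}
Up to time $\tau$ we therefore have $du=(b(u)+O(1/N))dt+dM$. Here $M$ is an $L^2$-valued martingale with jumps at most $C/N$, and its bracket has density at most $CN^{-1}(1+\sqrt Nd)$.

By \eqref{eq:contract} we can fix $R_0$ such that $d(\Phi_{R_0}u)\le\frac14d(u)$ whenever $d(u)$ is small. Let $t_n=nR_0$. On $\{\tau>t_n\}$ put
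\[d_n=d(u_{t_n}),\qquad d_n^*=\sup_{t_n\le t\le t_{n+1}\wedge\tau}d(u_t),\qquad M_n^*=\sup_{t_n\le t\le t_{n+1}\wedge\tau}\|M_t-M_{t_n}\|,\]
and let these variables be $0$ otherwise. Comparing $u$ with the flow started at $u_{t_n}$ by Gronwall's lemma, we get
\[d_{n+1}\le\tfrac14d_n+C(M_n^*+\tfrac1N),\qquad d_n^*\le C(d_n+M_n^*+\tfrac1N).\]

Write $|\cdot|_p$ for the norm of $L^p(P)$, $p\ge2$. A purely discontinuous martingale in a Hilbert space with jumps at most $\gamma$ satisfies $E\sup\|M\|^p\le C_p(E\la M\ra^{p/2}+\gamma^p)$, see \cite{MR}. Hence, for every $\alpha>0$,
\[|M_n^*|_p\le CN^{-1/2}+C\big(N^{-1/2}|d_n^*|_p\big)^{1/2}\le\alpha|d_n^*|_p+C_\alpha N^{-1/2}.\]
The variable $d_n^*$ is bounded, so for small $\alpha$ the first term can be absorbed. This gives
\[|d_n^*|_p\le C\big(|d_n|_p+N^{-1/2}\big),\qquad|d_{n+1}|_p\le\tfrac12|d_n|_p+CN^{-1/2}.\]
Since $d_0\le C/m$, we conclude that
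\begin{equation}\label{eq:moments}
\sup_n|d_n^*|_p\le C_pN^{-1/2}\qquad\text{for every }p\geq2.
\end{equation}

There are $O(N)$ time blocks. A union bound with large $p$ shows that $P(\max_nd_n^*>N^{-1/2+\eta})\to0$ for every $\eta>0$. In particular $P(\tau=NT)\to1$. Let $\vartheta^N_t=\Theta(u_t)$, stopped when $d(u_t)$ first exceeds $\delta_*/2$. The first assertion of the theorem follows.

\subsection{The Drift and the Martingale}

Fix $R$ and let $N$ be large. By \eqref{eq:far}, the path $u_t-u_0$ is the absolutely convergent sum of its jumps in $L^1$. By Lemma \ref{lem:phase}(i), $\Theta_R$ is locally Lipschitz for the $L^1$-norm. So $\Theta_R(u_t)$ is also a pure jump path of finite variation, and for $t\le\tau$
\[\Theta_R(u_t)=\Theta_R(u_0)+\int_0^t\mathcal A\,dt'+\mathcal M_t,\qquad\mathcal A=N\iint\big(\Theta_R(u+h)-\Theta_R(u)\big)\,dy\,d\theta.\]
The martingale $\mathcal M$ has jumps $O_R(1/N)$, and its bracket has density
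\[\mathcal B=N\iint\big(\Theta_R(u+h)-\Theta_R(u)\big)^2\,dy\,d\theta.\]

We call a process $Y$ \emph{negligible} if $\frac1NE\int_0^\tau|Y_t|\,dt\to0$. By \eqref{eq:moments}, the processes $(d+\frac1N)^{1/2}$, $(d+\frac1N)(1+\sqrt Nd)$ and $Nd^3$ are negligible. In the next estimates we move the origin to $s=\Theta(u_t)$. The position of the grid plays no role in them.

First we replace $Nh$ by $e$. From \eqref{eq:h} and \eqref{eq:chi} we have the pointwise bound
\[\iint|Nh-e|^2\,dy\,d\theta\le C\big(|Z+\nu|+\nu\,(|v|+\tfrac1N)\big).\]
By \eqref{eq:Z}, the right-hand side has $L^2$-norm at most $C(d+\frac1N)$. Let $B$ be either $B_R$ or $\la\psi,\cdot\ra^2$. Both forms have the property in Lemma \ref{lem:phase}(iv), and we use a common function $\omega_R$. For $|y|\le A+\epsilon+1$, use $|B[Nh]-B[e]|\le C_R\|Nh-e\|\,\|Nh+e\|$ and the Cauchy--Schwarz inequality. For all other $y$, both $h$ and $e$ vanish on $[-A,A]$. Together with \eqref{eq:Z}, this gives
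\[\Big|\iint\big(B[Nh]-B[e]\big)\,dy\,d\theta\Big|\le C_{R,A}(d+\tfrac1N)^{1/2}+C\omega_R(A)(1+\sqrt Nd).\]
Letting $N\to\infty$ and then $A\to\infty$, and using \eqref{eq:moments}, we see that the left-hand side is negligible.

Next we expand $\mathcal A$ by Lemma \ref{lem:phase}(iii). The remainder contributes to $N\mathcal A$ at most
\[C_R\big(\|v\|\,\|Z\|+(\|v\|+\tfrac1N)\|Z\|_1\big)\le C_R(d+\tfrac1N)(1+\sqrt Nd),\]
which is negligible. By the previous paragraph, the quadratic term contributes $\frac12\iint B_R[e]$, up to a negligible error. For the linear term we use \eqref{eq:comp}, Lemma \ref{lem:phase}(i),(ii), \eqref{eq:Z} and $N/m\to0$. The result is
\[|N(\mathcal A-c)-\mu_R|\le Ce^{-2\kappa R}Nd^2+\text{negligible}.\]

Since $v$ is uniformly bounded, Lemma \ref{lem:phase} also gives
\[\Theta_R(u+h)-\Theta_R(u)=-\la\psi,h\ra+O_R\big((d+\tfrac1N)\|h\|\big).\]
Hence $N\mathcal B-D$ is negligible, and $\la\mathcal M\ra_{Nt\wedge\tau}\to Dt$ in probability for $t\le T$. By the martingale central limit theorem \cite[Chapter 7, Theorem 1.4]{EK}, $(\mathcal M_{Nt\wedge\tau})_{t\le T}$ converges in distribution to $\sqrt D\,B$.

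Finally, $|\Theta_R(u)-\Theta(u)|\le C_Rd(u)$ and $\Theta_R(u_0)\to0$. Using \eqref{eq:moments} with $p=2$, we arrive at
\[\limsup_{N\to\infty}E\Big(\one_{\{\tau=NT\}}\sup_{t\le T}\big|\vartheta^N_{Nt}-cNt-\mu t-\mathcal M_{Nt}\big|\Big)\le Ce^{-2\kappa R}+T|\mu_R-\mu|.\]
By \eqref{eq:muR}, the right-hand side tends to $0$ as $R\to\infty$. The limit law of the martingale does not depend on $R$, so the second assertion follows. \qed

\begin{remark}\label{rem:box}
Theorem \ref{thm:long} also holds, with norms on $\Lambda$, for finite networks with boundary input \eqref{eq:bdry} and $L\ge C_TN$, where $C_T$ is large enough. To see this, drive the finite and the infinite network by the same $\Pi$. By \eqref{eq:far} and Lemma \ref{lem:gap}, their expected difference outside $\Lambda$ is at most $Ce^{CN-\lambda L}$ up to time $NT$. By \eqref{eq:chi} and \eqref{eq:gronwall}, the expected supremum of their squared distance in $L^2(\Lambda)$ is then at most $CLe^{CN-\lambda L}\le Ce^{-N}$.
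\end{remark}

\end{document}
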